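\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Eb}{\mathbf{E}}
\newcommand{\Pinf}{\mathbf{P}_\infty}
\newcommand{\Einf}{\mathbf{E}_\infty}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Deb}{\boldsymbol{\Delta}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{On Minimax Properties of Shiryaev-Roberts Procedures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study detection of a change between two known distributions from independent
observations. When the average run length to false alarm must be at least $B$, the
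Shiryaev-Roberts procedure minimizes the stationary average delay. This minimum is
known to be within $o(1)$ of Pollak's minimax delay as $B\to\infty$. We show that the
difference is $O(1/B)$ whenever the Kullback-Leibler number $I$ is finite, and we
identify the exact constant in the non-arithmetic case. In that case Pollak's
randomized procedure misses the minimax delay by $(1+o(1))(\log B)/(I^2B)$, and no
deterministic head start attains the constant. For fixed $B$, every minimax procedure
is a weighted Shiryaev-Roberts procedure, and it need not be an equalizer.
\end{abstract}

\section{Introduction}\label{s:Intro}

A surveillance scheme watches a sequence of observations whose distribution may change
at an unknown time, and it has to decide when to raise an alarm. It is judged by its
average run length to false alarm (ARL2FA) and by its average delay to detection
(AD2D). The delay depends on when the change takes place. One can average over the
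changepoint, or one can guard against the worst changepoint. The first problem is
solved by the Shiryaev-Roberts procedure (Shiryaev, 1963; Roberts, 1966). Our purpose
is to find how much more delay the second one requires.

Let $X_1,X_2,\dots$ be independent, with density $f_0$ before time $\nu$ and density
$f_1$ from time $\nu$ on. The two distributions are known, distinct and mutually
absolutely continuous. We write $\Pb_k$ and $\Eb_k$ when $\nu=k\le\infty$, and put
\[
\Lambda_i=\frac{f_1(X_i)}{f_0(X_i)},\qquad \Pi_n=\prod_{i=1}^n\Lambda_i,\qquad
I=\Eb_1\log\Lambda_1,\qquad \rho=\Einf\sqrt{\Lambda_1}<1 .
\]
A procedure is a stopping time $N\ge1$ for the filtration $(\Fc_n)$ generated by the
observations and an independent randomization. Let
\[
p_k(N)=\Pinf(N\ge k),\qquad D_k(N)=\Eb_k(N-k)^+,\qquad
J(N)=\sup_{k:\,p_k(N)>0}\frac{D_k(N)}{p_k(N)} .
\]
Thus $J(N)=\sup_k\Eb_k(N-k\mid N\ge k)$ is the supremum AD2D of Pollak (1985). We call
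$N$ an equalizer if $D_k(N)=J(N)p_k(N)$ for all $k$. For $B>1$ let
$\Deb_B=\{N:\Einf N\ge B\}$ and
\[
J^*(B)=\inf_{N\in\Deb_B}J(N),\qquad
S(B)=\inf_{N\in\Deb_B,\ \Einf N<\infty}\frac{\sum_{k\ge1}D_k(N)}{\Einf N}.
\]

Pollak and Tartakovsky (2009) proved that the Shiryaev-Roberts procedure with ARL2FA
equal to $B$ minimizes the integral AD2D $\sum_kD_k(N)$ in $\Deb_B$. They also showed
that it attains $S(B)$, which is its stationary delay when it is applied repeatedly.
Since $S(B)\le J^*(B)$, this gives a lower bound in the minimax problem.

Two modifications of the procedure come close to this bound. Pollak (1985) drew the
initial value of the statistic from its quasi-stationary distribution (the SRP
procedure) and proved that the result is minimax to within $o(1)$ as $B\to\infty$.
Moustakides, Polunchenko and Tartakovsky (2011) proposed a deterministic initial value
$r$ (the SR-$r$ procedure). Tartakovsky, Pollak and Polunchenko (2012) analyzed both
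under a second moment condition, and their expansions give $J^*(B)=S(B)+o(1)$. For
fixed $B$, Polunchenko and Tartakovsky (2010) extended the integral optimality to
SR-$r$ and found an exponential model in which, for $B<2.21$, SR-$r$ is minimax and SRP
is not. Tajer (2026) expressed the minimax problem through a linear program, proved
that an optimizer exists, and showed that its truncations are solved by weighted
Shiryaev-Roberts rules.

Here we determine the $o(1)$ terms. In Section~\ref{s:Main} we prove that
\[
J^*(B)=S(B)+\frac{\kappa+o(1)}{IB}\qquad\text{as }B\to\infty,
\]
where $\kappa\in(0,\infty)$ is the value of a concave maximization problem. The only
conditions are that $I<\infty$ and that $\log\Lambda_1$ is non-arithmetic, and the
bound $O(1/B)$ needs only the first. In Section~\ref{s:Head} we find the exact
asymptotic excess delay of SRP and show that SR-$r$ misses $J^*(B)$ by at least a
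constant times $1/B$. In Section~\ref{s:Fixed} we fix $B$, describe the minimax
procedures without truncation, and show that for a small shift of a normal mean it can
happen that no equalizer is minimax.

\section{Supremum AD2D versus integral AD2D}\label{s:Main}

For nonnegative weights $w=(w_1,w_2,\dots)$ and a threshold $A$, the weighted
Shiryaev-Roberts procedure is
\begin{equation}\label{Y}
N_w=\min\{n\ge1:Y_n\ge A\},\qquad Y_n=(Y_{n-1}+w_n)\Lambda_n,\quad Y_0=0 .
\end{equation}
A change of measure gives, for every procedure $N$,
\begin{equation}\label{com}
\Einf\sum_{n=1}^{N-1}Y_n=\sum_{k\ge1}w_kD_k(N).
\end{equation}
The ordinary statistic started at $x\ge0$, and its stopping time, are
\[
R_n^x=\Pi_n(x+U_n),\quad U_n=\sum_{j=0}^{n-1}\Pi_j^{-1},\qquad
N^x=\min\{n\ge1:R_n^x\ge A\}.
\]
They correspond to the weights $(1+x,1,1,\dots)$.

Let $U=\lim U_n$. Let $R_\infty$ be independent of the data and have the stationary law
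of the statistic, which is the $\Pinf$-law of $\sum_{j\ge1}\Pi_j$. Since
$\Eb_1\Pi_j^{-1/2}=\Einf\Pi_j^{1/2}=\rho^j$, both $\Eb_1\sqrt U$ and
$\Eb\sqrt{R_\infty}$ are finite. Put
\[
h(x)=\Eb_1\log(x+U),\qquad C_\infty=\Eb h(R_\infty),\qquad g=h-C_\infty .
\]
The quantities $h(x)$ and $C_\infty$ appear in Tartakovsky, Pollak and Polunchenko
(2012). Let $\Wc_M$ be the set of weights with $w_k=1$ for $k>M$, and let
$\Wc=\bigcup_M\Wc_M$. For $w\in\Wc$ define
\[
U_w=\sum_{j\ge1}\frac{w_j}{\Pi_{j-1}},\qquad
g_k(w)=\Eb_k\log(\Pi_{k-1}U_w)-C_\infty,\qquad \gamma=-\sum_{k\ge1}g_k(1,1,\dots),
\]
and
\begin{equation}\label{kappa}
\Phi(w)=\sum_{k\ge1}(w_k-1)-\sum_{k\ge1}w_kg_k(w)-\gamma,\qquad
\kappa=\sup_{w\in\Wc}\Phi(w).
\end{equation}
The series converge by Lemma~\ref{L:Phi} below.

We first explain informally why $\kappa$ should be the right constant. After a change at
$k$, the statistic $Y_n$ is close to $(\Pi_{k-1}U_w)\Lambda_k\cdots\Lambda_n$. The delay
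therefore exceeds that of a distant change by about $-g_k(w)/I$, and we want
$g_k(w)\ge0$ for all $k$. Since $Y_n-\sum_{k\le n}w_k$ is a $\Pinf$-martingale, each
extra unit of weight shortens the ARL2FA by about one observation, and restoring it adds
$1/(IB)$ to the delay. Hence $\sum(w_k-1)$ should be minimized subject to
$g_k(w)\ge0$. Formula \eqref{kappa} is the dual of this problem, shifted by $\gamma$
because $S(B)$ also contains the long delays of early changes.

\begin{theorem}\label{Th1}
Suppose that $I<\infty$.

(i) There is a constant $C$ such that $0\le J^*(B)-S(B)\le C/B$ for every $B>1$.

(ii) If $\log\Lambda_1$ is non-arithmetic, then $0<\kappa<\infty$ and
\[
\lim_{B\to\infty}B\,[J^*(B)-S(B)]=\kappa/I .
\]
\end{theorem}

The proof uses seven lemmas. The letters $C<\infty$ and $\theta\in(0,1)$ denote
constants that depend only on $f_0,f_1$ and may change from line to line; $C_w$ may also
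depend on $w$. We suppress the dependence on $A$ and write
\[
\delta(x)=\Eb_1(N^x-1),\qquad \ell(x)=\Einf N^x,\qquad V(x)=A+\int_x^A\delta(t)\,dt,
\]
\[
u(x)=(V(x)-x)^+=\int_x^\infty(1+\delta(t))\one_{\{t<A\}}\,dt,\qquad
c=\int_0^A(1+\delta(t))\Pinf(\Lambda_1>t)\,dt .
\]
Both $\delta$ and $\ell$ are nonincreasing. They are finite, because $\lceil A\rceil$
consecutive values $\Lambda_i\ge1$ force an alarm. The first lemma is a Lagrangian form
of the integral optimality theorems quoted in Section~\ref{s:Intro}. It does not need
$I<\infty$.

\begin{lemma}\label{L:Lag}
If $\Einf N<\infty$, then $c\,\Einf N-xD_1(N)-\sum_kD_k(N)\le V(x)$, with equality for
$N=N^x$. Consequently
\begin{equation}\label{Sbound}
S(B)\ge c-V(0)/B,\quad\text{with equality for }B=\ell(0).
\end{equation}
Moreover, $\Gamma(t):=\sup\{\Einf N:J(N)\le t\}$ is finite for every $t\ge0$.
\end{lemma}

\begin{proof}
Conditioning on the first step gives
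$\delta(x)=\Einf[\Lambda_1(1+\delta(R_1^x));R_1^x<A]$. Integrating in $x$ shows that
$V(x)-\Einf u(R_1^x)$ is constant, and its value at $x=0$ is $c$. So
$u(R_n^x)-V(R_{n-1}^x)+c$ are bounded martingale differences, and
\[
V(x)=c\,\Einf N+\Einf\sum_{n=1}^{N-1}[u(R_n^x)-V(R_n^x)]+\Einf u(R_N^x).
\]
Now $u(y)-V(y)\ge-y$ with equality for $y\le A$, and $u(y)\ge0$ with equality for
$y\ge A$. Together with \eqref{com}, this proves the first assertion and hence
\eqref{Sbound}. By Fatou's lemma $c\to\infty$ as $A\to\infty$. If $J(N)\le t<c$, then
$J(N\wedge n)\le t$, so $(c-t)\Einf(N\wedge n)\le V(0)$ for all $n$.
\end{proof}

From here to the end of Section~\ref{s:Head}, $I$ is finite and $A$ is large.

\begin{lemma}\label{L:Phi}
We have $|\Einf g(R_n^x)|\le C(1+\sqrt x)\rho^n$ and
\begin{equation}\label{Poisson}
\sum_{n\ge0}\Einf g(R_n^x)=-\gamma+x-xg(x)+\int_0^xg(t)\,dt .
\end{equation}
For $w\in\Wc_M$,
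\begin{equation}\label{gk}
g_k(w)=\begin{cases}\Eb_kg(Y_M)-(M-k+1)I,&k\le M,\\ \Einf g(Y_{k-1}),&k>M,\end{cases}
\end{equation}
\begin{equation}\label{Phi2}
\Phi(w)=I\sum_{n=1}^M\Einf Y_n-\Einf\int_0^{Y_M}g(t)\,dt-M .
\end{equation}
In particular $\Phi$ is concave, and $\partial\Phi/\partial w_k=-g_k(w)$ for all $k$.
\end{lemma}

\begin{proof}
Since $U\ge1$, we have $|h(x)-h(y)|\le|x-y|^{1/2}$. Comparing the statistics started at
$x$ and at $R_\infty$ gives the first bound. For $n\ge M$ we have $\Pi_nU_w=Y_n+U'$,
where $U'$ is formed from $\Lambda_{n+1},\Lambda_{n+2},\dots$ as $U$ is from
$\Lambda_1,\Lambda_2,\dots$. This gives \eqref{gk}, and also \eqref{Poisson} at $x=0$.
In the same way,
\[
\frac{d}{dx}\Einf g(R_n^x)=\Eb_1h'(R_n^x)=\Eb_1\frac{\Pi_n^{-1}}{x+U}.
\]
The sum over $n$ is $\Eb_1[U/(x+U)]=1-xg'(x)$, which proves \eqref{Poisson}. By
\eqref{gk},
\[
\sum_{k\le M}w_kg_k(w)=\Einf[Y_Mg(Y_M)]-I\sum_{n\le M}\Einf Y_n ,
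\]
while $\sum_{k>M}g_k(w)$ is the mean of \eqref{Poisson} at $x=Y_M$. As
$\Einf Y_M=\sum_{k\le M}w_k$, we get \eqref{Phi2}. Differentiate it with $M\ge k$ to
obtain the last assertion.
\end{proof}

Let $T(a)=\Eb_1\min\{n\ge1:\log\Pi_n\ge a\}$. We use the following facts from renewal
theory (Feller, 1971, Chapters XI and XII): $T(a)\le C(1+a^+)$,
$|T(a+b)-T(a)|\le C(1+|b|)$, and, as $a\to\infty$,
\begin{equation}\label{Blackwell}
T(a)\sim a/I,\qquad T(a+b)-T(a)\to b/I .
\end{equation}
The last relation is Blackwell's theorem for the ladder heights. It holds for all $b$ in
the non-arithmetic case, and for multiples of the span otherwise.

\begin{lemma}\label{L:Ren}
We have $\delta(0)=T(\log A)+O(1)$, $A\le V(0)\le CA$, and for $0\le x\le y$
\begin{equation}\label{delta}
\delta(x)\le C\Big(1+\log^+\frac A{1+x}\Big),\qquad
\delta(x)-\delta(y)\le C\Big(1+\log\frac{1+y}{1+x}\Big).
\end{equation}
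In the non-arithmetic case, as $a=\log[A/(1+x)]\to\infty$, uniformly in $x\ge0$,
\begin{equation}\label{delta2}
1+\delta(x)=T(a)-[h(x)-\log(1+x)]/I+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi_n=\log[(x+U_n)/(1+x)]$, which increases in $n\ge1$ and lies in $[0,\log U]$.
Then $N^x$ is the first $n$ with $\log\Pi_n+\xi_n\ge a$. Hence
$0\le T(a)-\Eb_1N^x\le C(1+\Eb_1\log U)$. At time $N^y$ the statistic started at $x$ is
at least $A(1+x)/(1+y)$. These two facts give everything except \eqref{delta2}.

Fix $M$ and $\eps\ge0$, and let $\tau_\eps$ be the first $n>M$ with
$\log\Pi_n+\xi_M+\eps\ge a$. By \eqref{Blackwell} and dominated convergence,
\[
\Eb_1\tau_\eps=M+\Eb_1T(a-\log\Pi_M-\xi_M-\eps)=T(a)-(\Eb_1\xi_M+\eps)/I+o(1).
\]
Clearly $N^x\le\tau_0$. Also $\xi_\infty-\xi_M\le\zeta:=\log(U/U_M)$. Conditioning at
time $N^x\vee M$, we bound $\Eb_1(\tau_\eps-N^x)^+$ by
\[
C\,\Eb_1[1+\zeta;\zeta>\eps]+
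C\,\Eb_1\Big[M+\log U+\sum_{i\le M}|\log\Lambda_i|;\ N^x\le M\Big].
\]
The second term tends to $0$ as $a\to\infty$, uniformly in $x$. Let $M\to\infty$, so
that $\Eb_1\zeta\to0$, and then let $\eps\downarrow0$. Since
$\Eb_1\xi_\infty=h(x)-\log(1+x)$, this proves \eqref{delta2}.
\end{proof}

The next lemma takes the place of any smoothness condition on $\Lambda_1$. Its proof is
a counting argument of the kind introduced by Littlewood and Offord (1943).

\begin{lemma}\label{L:Swap}
For all $t,x\ge0$ and $n\ge0$, $\ \Pinf(R_n^0\le t\le R_n^x)\le C(1+x)\theta^n$.
\end{lemma}

\begin{proof}
Call an even index $i$ good if $1/\beta\le|\Lambda_i-\Lambda_{i-1}|\le\beta$, where
$\beta\ge1$ is chosen so that this has probability $q>0$. Let $\sigma_0=0$, and let
$\sigma_j$ be the first good $i>\sigma_{j-1}$ with
$\Pi_i\le\Pi_{\sigma_{j-1}}/(4\beta^2)$. The increments $\sigma_j-\sigma_{j-1}$ are iid,
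and
\[
\Pinf(\sigma_1>4l)\le(1-q)^l+2\beta\sum_{i>2l}\rho^i .
\]
Hence $Z=\max\{j:\sigma_j\le n\}$ satisfies $\Einf2^{-Z}\le C\theta^n$, by Chernoff's
bound.

Condition on all the unordered pairs $\{\Lambda_{i-1},\Lambda_i\}$, $i$ even. These
determine the $\sigma_j$. Condition also on the order within each pair, except for the
pairs ending at $\sigma_1,\dots,\sigma_Z$. The remaining $2^Z$ arrangements are equally
likely and have the same $\Pi_n$. Reversing the pair that ends at $\sigma_j$ changes one
term of $U_n$, by the amount
$a_j=|\Lambda_{\sigma_j}-\Lambda_{\sigma_j-1}|/\Pi_{\sigma_j}$. By construction
$a_1\ge4$ and $a_{j+1}\ge4a_j$. So the $2^Z$ values of $U_n$ are at least $1$ apart, and
at most $1+x$ of them lie in $[t/\Pi_n-x,\,t/\Pi_n]$.
\end{proof}

We need two simple bounds on false alarms. Doob's inequality gives
$\Pinf(N^x\le n)\le(x+n)/A$. Next, let $N$ be the rule \eqref{Y} with $w\in\Wc$, but
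started at $Y_0=x$. We have $\sqrt{Y_n}\le(\sqrt{Y_{n-1}}+\sqrt{w_n})\sqrt{\Lambda_n}$,
and conditioning on $Y_n<A$ cannot increase the mean of $\sqrt{Y_n}$. By induction
$\Einf(\sqrt{Y_n}\mid N\ge n)\le\rho^n\sqrt x+C_w$, and so
\begin{equation}\label{hazard}
\Pinf(N=n\mid N\ge n)\le(\rho^n\sqrt x+C_w)A^{-1/2}.
\end{equation}

\begin{lemma}\label{L:Mix}
There is a number $d=d_A\in[0,\delta(0)]$ such that
\[
G_n(x):=D_{n+1}(N^x)-d\,p_{n+1}(N^x)=\Einf[\delta(R_n^x)-d;\ N^x>n]
\]
satisfies $|G_n(x)|\le C\min\{A^{1/6},1+x\}\,\theta^n$ for all $x\ge0$ and $n\ge0$. In
the non-arithmetic case $G_n(x)\to-\Einf g(R_n^x)/I$ as $A\to\infty$, for each $n$,
uniformly for bounded $x$.
\end{lemma}

\begin{proof}
We use an estimate in bounded variation, in the manner of Lasota and Yorke (1973). For
$f$ on $[0,A)$ let $\Kc f(x)=\Einf[f(R_1^x);R_1^x<A]$. Write $\|f\|$ for the supremum
norm, $\var f$ for the total variation, and $\|f\|_*=\|f\|+A^{-1/2}\var f$. Take
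$m=\lceil C_1\log A\rceil$, with $C_1$ so large that $\rho^m\le1/A$ and the bound of
Lemma~\ref{L:Swap} is at most $1/A$ for $x=A$ and $n\ge m$. For such $n$, the expected
variation of $f$ on $[R_n^0,R_n^A]\cap[0,A)$ is at most $A^{-1}\var f$. Put
$\Lc=\Kc^{2m}$. Since $\one_{\{N^x>n\}}$ is monotone in $x$,
\[
\var\Lc f\le\|f\|+\frac{\var f}A,\qquad
|\Kc^mf(y)-\Kc^mf(0)|\le\frac{y+m}A\|f\|+\frac{\var f}A .
\]
Apply $\Kc^m$ to the second inequality, and use
$\Einf[R_m^x/A;N^x>m]\le\Einf\sqrt{R_m^x/A}\le CA^{-1/2}$. This gives
\[
\|\Lc f-\Kc^mf(0)\,\Kc^m1\|\le CA^{-1/2}\|f\|_* .
\]
Since $\Kc^m1(0)\ge1/2$, we conclude that
\begin{equation}\label{contract}
\Lc f(0)=0\quad\text{implies}\quad\|\Lc f\|_*\le CA^{-1/2}\|f\|_* .
\end{equation}

Let $d_j=\Lc^j\delta(0)/\Lc^j1(0)$ and $\phi_j=\Lc^j(\delta-d_j)$. Then
\[
\phi_{j+1}=\Lc[\phi_j-(d_{j+1}-d_j)\Lc^j1],\qquad
(d_{j+1}-d_j)\Lc^{j+1}1(0)=\Lc\phi_j(0).
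\]
The function $\Lc^j1$ is nonincreasing, so \eqref{hazard} gives
$\|\Lc^j1\|_*\le2\Lc^j1(0)\le4\Lc^{j+1}1(0)$. As $\phi_{j+1}(0)=0$, \eqref{contract}
yields $\|\phi_{j+1}\|_*\le CA^{-1/2}\|\phi_j\|_*$. Also $\|\phi_0\|_*\le C\log A$ and
$|d_{j+1}-d_j|\le2^{j+1}\|\phi_j\|$. Hence $d_j$ has a limit $d$, and
\[
\|G_n\|\le C(\log A)A^{-\lfloor n/2m\rfloor/8}\le CA^{1/6}\theta^n .
\]
Conditioning on the first step extends this bound to $x\ge A$.

For the other bound, let $\mu$ be the Stieltjes measure of $-\delta$. By \eqref{delta},
$\int(1+t)^{-1/4}\mu(dt)\le C$. Take the geometric mean of the bound in
Lemma~\ref{L:Swap} and of $\Pinf(R_n^x\ge t)\le C(1+x)(1+t)^{-1/2}$, and integrate
against $\mu$. We get $0\le\Einf[\delta(R_n^0)-\delta(R_n^x)]\le C(1+x)\theta^n$.
Averaging this over $x$ distributed as $\Lambda_1$ bounds
$\Einf[\delta(R_n^0)-\delta(R_{n+1}^0)]$. Hence, for some $\bar d$,
\begin{equation}\label{dbar}
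|\Einf\delta(R_n^x)-\bar d|\le C(1+x)\theta^n,\qquad
|G_n(x)-\Einf\delta(R_n^x)+d|\le C(x+n)\frac{\log A}A ,
\end{equation}
where the second inequality comes from Doob's bound. Choose $n_0=\lceil C_2\log A\rceil$
with $\theta^{n_0}\le A^{-2}$. Taking $n=n_0$ and $x=0$ gives $|d-\bar d|\le CA^{-1/2}$.
For $n\le n_0$ it follows that $|G_n(x)|\le C(1+x)(\theta^n+A^{-1/2})$, and here
$A^{-1/2}\le Ce^{-n/(2C_2)}$. For $n>n_0$ we have $A^{1/6}\theta^n\le\theta^{n/2}$. This
proves the stated bound.

In the non-arithmetic case \eqref{delta2} gives $\delta(0)-\delta(x)\to[h(x)-h(0)]/I$.
By \eqref{delta} and dominated convergence,
$\delta(0)-\Einf\delta(R_n^x)\to[\Einf h(R_n^x)-h(0)]/I$. The convergence is locally
uniform by monotonicity. Letting $n\to\infty$ and using \eqref{dbar}, we get
$\delta(0)-d\to[C_\infty-h(0)]/I$. The last assertion now follows from \eqref{dbar}.
\end{proof}

The case $n=0$, together with Lemma~\ref{L:Ren}, shows that
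\begin{equation}\label{dT}
d=T(\log A)+O(1),\qquad |\delta(x)-d|\le C(1+\log(1+x)).
\end{equation}

\begin{lemma}\label{L:ARL}
The quantities $c-d$ and $\ell(0)/A$ lie in $[1/C,C]$, and
$\ell(0)-\ell(x)\le C(1+x)$. For every large $B$ there is a threshold with
$B\le\ell(0)\le B+C$. In the non-arithmetic case
\[
c-d\to1/I,\qquad \ell(0)-\ell(x)\to x,
\]
and the threshold can be chosen so that $B\le\ell(0)\le B+o(1)$.
\end{lemma}

\begin{proof}
The equality in Lemma~\ref{L:Lag} reads
\begin{equation}\label{ARLid}
(c-d)\ell(x)=V(x)+x\delta(x)+\sum_{n\ge0}G_n(x).
\end{equation}
So $(c-d)\ell(0)=V(0)+O(1)$, which is of exact order $A$. Further,
\begin{equation}\label{Theta}
\Theta(x):=(c-d)[\ell(0)-\ell(x)]=b(x)+\sum_{n\ge0}[G_n(0)-G_n(x)],
\end{equation}
where $b(x)=\int_0^x[\delta(t)-\delta(x)]\,dt\le Cx$. Hence $0\le\Theta(x)\le C(1+x)$.
In the non-arithmetic case $\Theta(x)\to x/I$, by Lemma~\ref{L:Mix} and
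\eqref{Poisson}. From $\ell(0)=1+\Einf[\ell(\Lambda_1);\Lambda_1<A]$ we get
\[
c-d=\Einf[\Theta(\Lambda_1);\Lambda_1<A]+(c-d)\ell(0)\Pinf(\Lambda_1\ge A).
\]
The last term tends to $0$. Thus $0<c-d\le C$, and both limits follow.

By \eqref{dT} and \eqref{Blackwell} there is a constant $K$ with $c_{KA}-c_A\ge1$ for
large $A$, where the subscript shows the threshold. Apply Lemma~\ref{L:Lag} with
threshold $KA$ to the procedure $N^0$ with threshold $A$. This gives
$\ell_A(0)\le V_{KA}(0)\le CA$, and the remaining inequalities follow.

Finally, $\ell_A(0)$ is nondecreasing and left-continuous in $A$. Let $A_0$ be the
largest threshold with $\ell_{A_0}(0)\le B$. For $\eps>0$ we have $R_n^\eps>R_n^0$, so
$\lim_{A\downarrow A_0}\ell_A(\eps)\le\ell_{A_0}(0)\le B$. Take $A$ slightly above $A_0$
and use the bound on, or the limit of, $\ell(0)-\ell(\eps)$.
\end{proof}

Write $e_k(N)=D_k(N)-d\,p_k(N)$, so that $J(N)\le d$ means $e_k(N)\le0$ for all $k$. The
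last lemma removes violations of these inequalities at a proportional cost in ARL2FA.

\begin{lemma}\label{L:Repair}
For every $L\ge1$ there is a constant $C_L$ with the following property. Fix $w\in\Wc$
and put $v_k=e_k(N_w)^+/p_k(N_w)$ and $v=\sum_kv_k$. If $A$ is large enough and
$v\le L/2$, then some procedure $N'$ has $J(N')\le d$ and $\Einf N'\ge\Einf N_w-C_Lv$.
\end{lemma}

\begin{proof}
Let $w\in\Wc_M$, $N=N_w$ and $p_k=p_k(N)$. By \eqref{dT} and \eqref{Blackwell} there is
$K$, depending only on $L$, with $T(\log(A/K))\le d-L$ for large $A$. Define
\[
\tau_j=\min\{n\ge j:\Lambda_j\cdots\Lambda_n\ge A/K\},\qquad N^{(j)}=N\wedge\tau_j .
\]
Since $\Pinf(\tau_j<\infty)\le K/A$, for large $A$ we have
\begin{equation}\label{cost}
\Einf N-\Einf N^{(j)}\le(K/A)(M+\ell(0))\le CK .
\end{equation}
The choice of $K$ gives $e_j(N^{(j)})\le-Lp_j$. For every $k$,
\[
e_k(N^{(j)})\le e_k(N)-\sum_{n=j}^{k-1}\Eb_k[N-k-d;\ N\ge k,\ \tau_j=n].
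\]
The sum is empty for $k\le j$. For $n<k$ we have
\[
\big|\Eb_k[(N-k-d)\one_{\{N\ge k\}}\mid\Fc_n]\big|\le C_wA^{1/6}\theta^{k-n}\one_{\{N>n\}} .
\]
If $k>M$, this is Lemma~\ref{L:Mix} applied at time $n\vee M$. If $k\le M$, the left
side is at most $C_w\log A$. Also $\Pinf(N\ge j,\tau_j=n)\le p_j\rho^{n-j}(K/A)^{1/2}$,
and $p_k\ge p_j(1-C_wA^{-1/2})^{k-j}$ by \eqref{hazard}. Hence, for large $A$,
\[
e_k(N^{(j)})\le e_k(N)+p_kA^{-1/4}\theta^{k-j},\qquad k>j .
\]
Define recursively
\[
\eta_k=L^{-1}\Big(v_k+A^{-1/4}\sum_{j<k}\theta^{k-j}\eta_j\Big).
\]
For large $A$ we have $\sum\eta_k\le2v/L\le1$. Let $N'$ be $N^{(j)}$ with probability
$\eta_j$, and $N$ with the remaining probability. Then
\[
e_k(N')\le p_k\Big(v_k-L\eta_k+A^{-1/4}\sum_{j<k}\theta^{k-j}\eta_j\Big)=0,
\]
and \eqref{cost} bounds the loss in ARL2FA.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th1}]
Proof of (i). If $J(N)<\infty$, then $\Einf N<\infty$ by Lemma~\ref{L:Lag}, and
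$\sum D_k(N)\le J(N)\Einf N$. So $S\le J^*$. By \eqref{Sbound} and \eqref{ARLid},
\begin{equation}\label{upper}
B[d-S(B)]\le V(0)-(c-d)B=(c-d)[\ell(0)-B]-\sum_{n\ge0}G_n(0).
\end{equation}
For unit weights, $v$ is bounded by Lemma~\ref{L:Mix} and \eqref{hazard}.
Lemma~\ref{L:Repair} with $L$ large then gives a constant $C'$ such that $J^*(B)\le d$
whenever $\ell(0)\ge B+C'$. By Lemma~\ref{L:ARL} we can choose such a threshold with
$\ell(0)-B$ bounded. Then \eqref{upper} proves (i) for large $B$. For the remaining $B$
it holds because $J^*$ is nondecreasing.

Proof of the lower bound in (ii). Choose $A$ with $B\le\ell(0)\le B+o(1)$. Since $S$ is
nondecreasing, \eqref{Sbound} gives
\begin{equation}\label{Stangent}
BS(B)=cB-V(0)+o(1).
\end{equation}
Choose $N\in\Deb_B$ with $J:=J(N)\le J^*(B)+B^{-2}$. By (i), \eqref{Stangent} and
\eqref{ARLid}, $J-d\to0$. In particular $c-J\to1/I$. Fix $w\in\Wc_M$ and put
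\[
\Xi_n=\sum_{k=1}^n(c-J+Jw_k)-\sum_{k=1}^{n-1}Y_k .
\]
By \eqref{com},
\[
\Einf\Xi_N=(c-J)\Einf N+\sum_kw_k[Jp_k(N)-D_k(N)]\ge(c-J)B .
\]
On $\{N\ge M\}$, Lemma~\ref{L:Lag} gives $\Einf(\Xi_N\mid\Fc_M)\le\Xi_M+u(Y_M)$. On
$\{N<M\}$ we use $\Xi_N\le\Xi_M+\sum_{k<M}Y_k$ and $u(Y_M)\ge A-Y_M$. Therefore
\[
\Einf\Xi_N\le\Einf[\Xi_M+u(Y_M)]+\Einf\Big(\sum_{k\le M}Y_k-A\Big)^+ ,
\]
and the last term tends to $0$. The function $(1+\delta(t))\one_{\{t<A\}}-(1+d)$
converges to $-g(t)/I$, and by \eqref{dT} its modulus is at most $C(1+\log(1+t))$. Since
$\Einf[Y_M\log(1+Y_M)]<\infty$,
\[
\Einf u(Y_M)=V(0)-(1+d)\Einf Y_M+\frac1I\,\Einf\int_0^{Y_M}g(t)\,dt+o(1).
\]
Also $\Einf\Xi_M=(c-J)M+J\,\Einf Y_M-\sum_{k<M}\Einf Y_k$. By \eqref{Phi2} we obtain
\[
(c-J)B\le V(0)-\Phi(w)/I+o(1).
\]
With \eqref{Stangent} this gives $\liminf B[J^*(B)-S(B)]\ge\kappa/I$. So $\kappa<\infty$
by (i). At unit weights $\Phi=0$ and $\partial\Phi/\partial w_1=C_\infty-h(0)>0$, so
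$\kappa>0$.

Proof of the upper bound in (ii). As $g(t)\to\infty$, \eqref{Phi2} and Jensen's
inequality show that $\Phi$ attains its maximum on $\Wc_M$, say at $w^M$. There
\begin{equation}\label{KKT}
g_k(w^M)\ge0,\qquad w_k^Mg_k(w^M)=0,\qquad k\le M .
\end{equation}
Since $g_k(w)\ge\log w_k-C_\infty$, all the weights are at most $e^{C_\infty}$. Hence
$\Einf\sqrt{Y_M}\le C$, and Lemma~\ref{L:Phi} gives $|g_k(w^M)|\le C\rho^{k-M}$ for
$k>M$. Next, $0\le\partial g_k/\partial w_k\le1/w_k$. Moving the coordinate $k>M$ of
$w^M$ by at most $1/2$ therefore shows that
\[
\tfrac14\min\{1,g_k(w^M)^2\}\le\kappa-\Phi(w^M).
\]
The right side tends to $0$ as $M\to\infty$. The two estimates imply that
\[
\eps_M:=\sum_{k>M}|g_k(w^M)|\to0 .
\]

Fix a large $M$, put $w=w^M$ and $N=N_w$, and let $A\to\infty$. Let
$Y^*=\max_{n\le M}Y_n$. Since $\Einf Y^*$ and $\Eb_k\log^+Y^*$ are finite, we have
$\ell(0)\Pinf(N\le M)\to0$ and $d\,\Pb_k(N\le M)\to0$. Thus Lemma~\ref{L:ARL} gives
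\[
\Einf N=M+\Einf[\ell(Y_M);N>M]+o(1)=\ell(0)-\sum_k(w_k-1)+o(1).
\]
Similarly,
\[
e_k(N)=\begin{cases}M-k+1+\Eb_k[\delta(Y_M)-d;N>M]+o(1),&k\le M,\\
\Einf[G_{k-1-M}(Y_M);N>M],&k>M.\end{cases}
\]
By Lemma~\ref{L:Mix}, \eqref{dT} and \eqref{gk}, $e_k(N)\to-g_k(w)/I$ and
$|e_k(N)|\le C_w\theta^k$. In view of \eqref{hazard} and \eqref{KKT},
$\limsup v\le\eps_M/I$. Apply Lemma~\ref{L:Repair} with $L=1$. For any $\eps>0$ it shows
that $J^*(B)\le d$ for large $B$, if the threshold is chosen so that
\[
\ell(0)=B+\sum_k(w_k-1)+C\eps_M+\eps+o(1).
\]
Now $\sum G_n(0)\to\gamma/I$, and $\sum(w_k-1)-\gamma\le\Phi(w)+\eps_M$ by \eqref{KKT}.
So \eqref{upper} gives
\[
\limsup_{B\to\infty}IB\,[J^*(B)-S(B)]\le\kappa+C\eps_M+\eps .
\]
Let $\eps\to0$ and $M\to\infty$.
\end{proof}

\begin{remark}
The constant $\kappa$ is the increasing limit of the finite-dimensional maxima
$\Phi(w^M)$; we do not have a closed form for it. The procedures that approach it use a
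constant threshold and weights $w^M$ that do not depend on $B$, with the small
correction of Lemma~\ref{L:Repair}.
\end{remark}

\begin{remark}
The idea of improving the lower bound $S(B)$ by reweighting is due to Moustakides,
Polunchenko and Tartakovsky (2011) and Polunchenko and Tartakovsky (2010), who use the
weights $(1+r,1,1,\dots)$. General weights occur as dual variables in Tajer (2026).
\end{remark}

\section{Excess delay of procedures with a head start}\label{s:Head}

The SR-$r$ procedure is $N^r$. A probability measure $Q$ on $[0,A)$ is quasi-stationary
if, when the statistic starts from $Q$, its $\Pinf$-law after one step without an alarm
is again $Q$. The SRP procedure starts from such a $Q$. A head start $x$ costs about $x$
observations of ARL2FA, and we shall see that $Q$ has mean about $(\log A)/I$. This
accounts for the logarithm in the next theorem.

\begin{theorem}\label{Th2}
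Suppose that $I<\infty$ and that $\log\Lambda_1$ is non-arithmetic.

(i) Let $N$ be an SRP procedure with threshold $A$, and let $B=\Einf N$. As
$A\to\infty$,
\[
J(N)-J^*(B)=(1+o(1))\frac{\log B}{I^2B}.
\]

(ii) There is $\eps>0$ such that, for all large $B$, every SR-$r$ procedure
$N\in\Deb_B$ satisfies $J(N)\ge J^*(B)+\eps/B$, whatever its head start and threshold.
\end{theorem}

\begin{proof}
Let $B\to\infty$ with $s:=\ell(0)-B\ge0$. By \eqref{Sbound} and \eqref{ARLid},
$V(0)\sim\ell(0)/I$ and
\begin{equation}\label{Sd}
I\ell(0)\,[S(\ell(0))-d]\to\gamma .
\end{equation}
Moreover,
\begin{equation}\label{Sincr}
(1+o(1))\frac{Bs}{B+s}-o(1)\le IB\,[S(\ell(0))-S(B)]\le(1+o(1))s .
\end{equation}
The upper bound follows from \eqref{Sbound} for the threshold $A$. The lower bound
follows from \eqref{Sbound} for the threshold used in \eqref{Stangent}.

Proof of (i). The argument for \eqref{hazard} gives
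$\int\sqrt x\,dQ\le\rho(1+\int\sqrt x\,dQ)$. So $N$ is geometric with
$1/B=\Pinf(N=1)\le CA^{-1/2}$. By quasi-stationarity,
\[
\int G_n\,dQ=(1-1/B)^n\int(\delta-d)\,dQ .
\]
By Lemma~\ref{L:Mix} the left side decays at least as fast as $\theta^n$, so both sides
vanish. Thus $N$ is an equalizer with $J(N)=d$, and \eqref{Theta} gives
\begin{equation}\label{sQ}
(c-d)s=\int b\,dQ+O(1).
\end{equation}

For $0\le f\le1$, quasi-stationarity and a change of measure give
\[
(B-1)\int xf(x)\,dQ=\sum_k\Eb_k\sum_{k\le n<N}f(R_n)
+\int x\,\Eb_1\sum_{1\le n<N^x}f(R_n^x)\,dQ(x),
\]
where $R_n$ is the statistic started from $Q$. Let $\bar x=\int x\,dQ$. The choice $f=1$
yields $(B-1)\bar x=Bd+O(\bar x\log A)$, so $\bar x\sim d\sim(\log A)/I$. The choice
$f=\one_{[A/K,A)}$ and \eqref{delta} yield $\int_{x\ge A/K}x\,dQ=O(1)$ for each fixed
$K>1$. Hence all but $O(1)$ of $\bar x$ comes from $K<x<A/K$. By \eqref{delta} and
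\eqref{delta2}, as $x\to\infty$ and $A/x\to\infty$,
\[
\frac{b(x)}x=\int_0^1[\delta(tx)-\delta(x)]\,dt\to\frac1I\int_0^1\log\frac1t\,dt=\frac1I .
\]
Since also $b(x)\le Cx$, we get $\int b\,dQ\sim\bar x/I$. Now \eqref{sQ} gives
$s\sim(\log A)/I$, and $B\sim\ell(0)$ is of exact order $A$. The assertion follows from
\eqref{Sd}, \eqref{Sincr} and Theorem~\ref{Th1}.

Proof of (ii). We begin with an inequality. Fix $r\ge0$, let $w^\circ=(1+r,1,1,\dots)$,
and for $y\ge1$ put
\[
\psi(y)=\Eb\log\frac{R_\infty+y}{r+y}
=\int_0^\infty\frac{\Pb(R_\infty>t)-\one_{\{t<r\}}}{t+y}\,dt .
\]
By stationarity $C_\infty=\Eb_k\log[\Pi_{k-1}(R_\infty+U)]$, so
$g_k(w^\circ)=-\Eb_k\psi(U)$. Also $\Eb_k|\psi(U)|=O(\rho^k)$, because
$\psi(y)=O(y^{-1/2})$. Since $d\Pb_k/d\Pb_1=1/\Pi_{k-1}$, for all bounded weights
\begin{equation}\label{psi1}
\sum_kw_kg_k(w^\circ)=-\Eb_1[U_w\psi(U)].
\end{equation}
The numerator in the integral is nonpositive for $t<r$ and nonnegative for $t>r$. It
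does not vanish almost everywhere, since $R_\infty$ is not constant. The ratio
$(r+y)/(t+y)$ strictly decreases in $y$ for $t<r$ and strictly increases for $t>r$. So
$(r+y)\psi(y)$ is strictly increasing. As $U$ is not constant, $(r+U)\psi(U)$ and
$1/(r+U)$ have negative covariance. Hence
\begin{equation}\label{psi2}
g_1(w^\circ)=0\quad\text{implies}\quad
\sum_kw_k^\circ g_k(w^\circ)=-\Eb_1[(r+U)\psi(U)]<0 .
\end{equation}

Suppose that (ii) fails. Then there are $B\to\infty$ and procedures $N\in\Deb_B$, with
head starts $r_B$, such that $IB[J(N)-S(B)]\to\kappa$. All $p_k(N)$ are positive,
because $p_2(N)>0$ and $\Pinf((1+A)\Lambda_1<A)>0$. By Lemma~\ref{L:Mix} and
\eqref{hazard}, $D_k(N)/p_k(N)\to d$ as $k\to\infty$, so $J(N)\ge d$. It follows from
\eqref{Sd} and \eqref{Sincr} that $s$ is bounded, that $\limsup s\le\kappa+\gamma$, and
that $J(N)-d\to0$. Since $\ell(0)-\ell(r_B)\le s$, Lemma~\ref{L:ARL} allows us to assume
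that $r_B\to r\le\kappa+\gamma$. Since $G_{k-1}(r_B)\le J(N)-d$, Lemma~\ref{L:Mix} gives
$g_k(w^\circ)\ge0$ for all $k$.

Write $U^\circ=r+U$. For $w\in\Wc$, the definition of $\Phi$ and the change of measure
used in \eqref{psi1} give
\[
r-\gamma-\Phi(w)=\sum_kw_kg_k(w^\circ)
+\Eb_1\Big[U_w\log\frac{U_w}{U^\circ}-U_w+U^\circ\Big].
\]
The summands and the integrand on the right are nonnegative. Take $w=w^M$. These weights
are uniformly bounded, so along a subsequence they converge coordinatewise to some
$\bar w$, and $U_{w^M}\to U_{\bar w}$. The left side tends to $r-\gamma-\kappa\le0$. By
Fatou's lemma, $\sum\bar w_kg_k(w^\circ)=0$ and $U_{\bar w}=U^\circ$ almost surely. By
\eqref{psi1}, then, $\sum w_k^\circ g_k(w^\circ)=0$. This forces $g_1(w^\circ)=0$ and
contradicts \eqref{psi2}.
\end{proof}

\begin{remark}
Tartakovsky, Pollak and Polunchenko (2012) suggest the head start that solves
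$h(r)=C_\infty$. By \eqref{psi2}, some $g_k(w^\circ)$ is then negative. By
Lemma~\ref{L:Mix}, the excess delay for this choice does not tend to $0$. This is
consistent with their optimality theorem, which assumes that $r$ is chosen so that the
supremum AD2D is attained at infinity.
\end{remark}

\begin{remark}
For a change in the drift of a Brownian motion, Polunchenko (2016) proved by explicit
calculation that the excess delay of SRP tends to $0$.
\end{remark}

\section{Optimality for a fixed ARL2FA}\label{s:Fixed}

We now fix $B$ and allow $I=\infty$. The existence statement below, and its proof
through survival probabilities, are due to Tajer (2026), who also derived the weighted
form for truncated problems. We show that the minimax procedures themselves have this
form.

\begin{theorem}\label{Th3}
For every $B>1$ the infimum $J^*(B)$ is attained. There are weights $w_k\ge0$ and
thresholds $A_n\in[1,\infty)$ such that every minimax $N$ has $\Einf N=B$ and, almost
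surely,
\[
Y_n\le A_n\ \text{ for }1\le n<N,\qquad Y_N\ge A_N .
\]
If $\Lambda_1$ has a continuous distribution, then $\min\{n\ge1:Y_n\ge A_n\}$ is the
only minimax procedure, up to null sets.
\end{theorem}

\begin{proof}
Suppose that $J(N)\le t$. Simulate a pre-change history of length $k-1$ conditioned on
$N\ge k$, and continue $N$ on real data. The new procedure also has supremum AD2D at
most $t$. Hence $\sum_{j\ge k}p_j(N)\le\Gamma(t)p_k(N)$, which implies
\begin{equation}\label{tail}
\Pinf(N>n)\le\Gamma(t)(1-1/\Gamma(t))^n .
\end{equation}
Take a minimizing sequence $N_i$. Along a subsequence, the functions
$\Pinf(N_i>n\mid X_1,\dots,X_n)$ have weak$^*$ limits $1\ge y_1\ge y_2\ge\dots\ge0$.
Let $N$ be the first $n$ at which $y_n$ falls below an independent uniform variable.
Then $\Pb_k(N_i>n)\to\Pb_k(N>n)$ for all $n$ and all $k\le\infty$. By Fatou's lemma and
\eqref{tail}, $N$ is minimax.

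Write $J^*=J^*(B)$, which is positive because $\Pb_1(N>1)>0$. Let $Z_q$ be independent
of everything else, with $\Pb(Z_q>n)=q^n$. For any $N'$ we have
$J(N'\wedge Z_q)\le qJ(N')$, and $\Einf(N'\wedge Z_q)\to\Einf N'$ as $q\uparrow1$. So no
procedure has both $J(N')\le J^*$ and $\Einf N'>B$; that is,
\begin{equation}\label{GammaB}
\Gamma(J^*)=B .
\end{equation}

In this proof let $e_k=D_k-J^*p_k$. The vectors $(\Einf N',e_1(N'),\dots,e_n(N'))$ with
$N'\le n$ form a convex set. Fix $q>0$ with $q/(1-q)\le J^*/2$. Then
$e_k(Z_q\wedge n)\le-q^{k-1}J^*/2$ for $k\le n$, so Slater's condition holds. Hence there
are multipliers $w_k^{(n)}\ge0$ with $\Einf N'-\sum_kw_k^{(n)}e_k(N')\le B$ for all
$N'\le n$. The choice $N'=Z_q\wedge n$ gives $w_k^{(n)}\le2Bq^{1-k}/J^*$. A
coordinatewise subsequential limit $w$ therefore satisfies, for every bounded $N'$,
\[
H(N'):=\Einf N'-\sum_kw_ke_k(N')
=\Einf\Big[\sum_{n=1}^{N'}(1+J^*w_n)-\sum_{n=1}^{N'-1}Y_n\Big]\le B .
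\]
If $N$ is minimax, then $e_k(N\wedge m)\le0$ for all $k$. So
$H(N\wedge m)\ge\Einf(N\wedge m)\to B$ as $m\to\infty$.

Let $F_n(y)$ be the supremum of the expected increase of the expression in brackets,
given $Y_n=y$, over bounded continuations that take at least one more observation. It is
a supremum of affine functions of $y$ with slopes at most $-1$, and $F_n(y)\ge1-y$. Using
these continuations after the deterministic time $n$ shows that
$F_n(\Einf Y_n)\le B-H(n)<\infty$. Hence there is $A_n\in[1,\infty)$ such that $F_n>0$
below $A_n$ and $F_n<0$ above $A_n$.

Suppose that $\{N=n,Y_n\le y\}$ has positive probability for some $y<A_n$. On this
event, use a bounded continuation whose gain at $y$ is positive. This raises
$H(N\wedge m)$ by a positive amount that does not depend on $m>n$, which contradicts
$H\le B$. If $\{N>n,Y_n\ge y\}$ has positive probability for some $y>A_n$, stopping at
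$n$ on this event gives the same contradiction. Finally, if $\Lambda_1$ is continuous,
then each $Y_n$ is either $0$ or continuously distributed, so $\Pinf(Y_n=A_n)=0$.
\end{proof}

\begin{corollary}
If $\Lambda_1$ has a continuous distribution whose support is an interval, then the SRP
procedure is not minimax for any $B>1$.
\end{corollary}

\begin{proof}
The measure $Q$ is continuous, so its support has endpoints $x_0<x_1$. Since
$0<\Pinf(N=1)<1$, the support of $\Lambda_1$ has points above $A/(1+x_1)$ and points
below $A/(1+x_0)$. Hence $\Lambda_1$ falls strictly between these numbers with positive
probability, and then $0<\Pinf(N=1\mid X_1)<1$. But the minimax procedure is not
randomized.
\end{proof}

Both SRP and SR-$r$ were designed to be equalizers, exactly or approximately. Our last
result shows that exact minimaxity can be incompatible with this aim. When the change is
faint, an equalizer has to raise some alarms at the first observation, and it is better
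to postpone them until there is more information.

\begin{theorem}\label{Th4}
Let $f_0$ and $f_1$ be the $\mathcal N(0,1)$ and $\mathcal N(\mu,1)$ densities. For every
sufficiently large $B$ there is $\mu_B>0$ such that, for $0<\mu<\mu_B$, no equalizer is
minimax in $\Deb_B$.
\end{theorem}

\begin{proof}
Fix $B$, and suppose that there are minimax equalizers $N$ along a sequence
$\mu\downarrow0$. All limits refer to this sequence. For any $F\in\Fc_n$, the
Cauchy-Schwarz inequality gives
\begin{equation}\label{CS}
|\Pb_k(F,N>n)-\Pinf(F,N>n)|\le[\Pinf(N>n)(e^{n\mu^2}-1)]^{1/2}.
\end{equation}
By \eqref{tail} and \eqref{GammaB}, the right sides have sum $O(\mu)$. Hence
$J^*p_k=D_k=\sum_{j>k}p_j+o(1)$ for each $k$. This implies $J^*\to B-1$ and
$p_k\to(1-1/B)^{k-1}$. Summing \eqref{CS} again, with dominated convergence, gives
\begin{equation}\label{Jlow}
J^*=D_1\ge B-1-C_0\mu B^{3/2}
\end{equation}
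for small $\mu$, where $C_0$ is an absolute constant.

Fix $\alpha\in(0,1/100]$ with $C_0\alpha<\sqrt\alpha/300$. Put
$m=\lfloor\alpha B\rfloor$, $z=\sqrt{2\log(2B)}$, and
\[
E=\{N=1,\ X_1\le z\},\qquad F=\{N>m,\ X_1+\dots+X_m\ge\sqrt m\}.
\]
For small $\mu$ we have $\Pinf(E)>0$ and $\Pinf(F,N>B/10)\ge0.05$. Let
$\beta_k=\Eb_k[N-m;F]/\Pinf(F)$. By \eqref{CS}, the numbers $\beta_1,\dots,\beta_{m+1}$
are bounded, differ by $o(1)$, and exceed $B/250$. Also
$\beta_1\ge e^{\mu\sqrt m-m\mu^2/2}\beta_{m+1}$.

For a small $\eps>0$, modify $N$ as follows. On $F$, stop at time $m$ with probability
$\eps/\Pinf(F)$. On $E$, with probability $\eps/\Pinf(E)$, wait until time $m$, replace
the history by an independent sample from $\Pinf(\cdot\mid F)$, and continue according
to $N$. For $k>m$ this leaves $p_k$ and $D_k$ unchanged. For $2\le k\le m$ it adds
$\eps$ to $p_k$ and adds $\eps(m-k+\beta_{m+1}-\beta_k)<\eps J^*$ to $D_k$. So the
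ARL2FA grows by $\eps(m-1)$, and $D_k\le J^*p_k$ still holds for $k\ge2$. For large $B$
and small $\mu$, the change in $D_1$, divided by $\eps$, is at most
\[
e^{\mu z}(m-1+\beta_{m+1})-\beta_1\le m-1-\frac{\mu\sqrt\alpha B^{3/2}}{300}
<(m-1)\frac{J^*}{B-1},
\]
where the last step uses \eqref{Jlow}. The new procedure $N'$ therefore has
$(\Einf N'-1)/D_1(N')>(B-1)/J^*$. Use $N'$ with probability $\min\{1,J^*/D_1(N')\}$, and
otherwise stop at time $1$. The result has supremum AD2D at most $J^*$ and ARL2FA greater
than $B$, which contradicts \eqref{GammaB}.
\end{proof}

\end{document}
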